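\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\ucC{\underline{\mathcal C}}
\newcommand\tG{{\widetilde G}}
\newcommand\tW{{\widetilde W}}
\newcommand\kb{{\bar k}}
\newcommand\red{{\rm red}}
\newcommand\Coker{{\rm Coker}}
\newcommand\End{{\rm End}}
\newcommand\Ext{{\rm Ext}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Ker{{\rm Ker}}
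\newcommand\Pro{{\rm Pro}}
\newcommand\Spec{{\rm Spec}}

\numberwithin{equation}{section}

\title[Fundamental groups over arbitrary fields]
{Fundamental groups of commutative algebraic groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\varpi_i$ denote the profinite homotopy functors of commutative
pro-algebraic groups over a field $k$. We show that $\varpi_1$ is
left exact and that $\varpi_i = 0$ for $i \geq 2$, with no assumption
on $k$. Brion proved this for perfect fields and expected it to fail
for imperfect ones. We also decide, for every commutative algebraic
group and every field extension, whether the base change morphism of
$\varpi_1$ is injective and whether it is surjective. For an algebraic
extension, the defect is governed by a single pro-infinitesimal group,
which we compute in the case of the algebraic closure.
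\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

If $H$ is a closed normal subgroup of a real Lie group $G$, then
$\pi_1(H)$ injects into $\pi_1(G)$, because $\pi_2(G/H) = 0$. Serre
and Oort found an algebraic counterpart of this fact, in the following
setting. Let $\cC$ be the abelian category of commutative group schemes
of finite type over a field $k$, called algebraic groups below, and let
$\cF$ be the subcategory of finite ones. The largest profinite quotient
is a right exact functor $\varpi_0$ between the corresponding
pro-categories. Its left derived functors
\[ \varpi_i : \Pro(\cC) \longrightarrow \Pro(\cF) \]
are the profinite homotopy functors, and $\varpi_1$ is the profinite
fundamental group. Each field extension $k'/k$ gives a natural
\emph{base change morphism}
\[ \beta_G : \varpi_1(G_{k'}) \longrightarrow \varpi_1(G)_{k'}. \]

The vanishing of $\varpi_i$ for $i \geq 2$, which amounts to the left
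exactness of $\varpi_1$, is due to Serre and Oort for algebraically
closed fields (see \cite{Se60, Oo66}), and to Demazure and Gabriel for
affine groups over perfect fields (see \cite[V.3.6.8]{DG}). The main
theorem of Brion's article \cite{Br20} gives this vanishing for all
groups over a perfect field, and states that $\beta_G$ is then an
isomorphism for every algebraic extension. Over an imperfect field of
characteristic $p$, Brion proves that the prime-to-$p$ part of
$\varpi_1$ is left exact, and that $\beta_G$ is an isomorphism for
separable algebraic extensions but not for all purely inseparable ones.
He regards the nonvanishing of $\varpi_2$ over such fields as very
likely (see \cite[\S 1]{Br20}).

We show that $\varpi_2$ does vanish, and we settle the question of base
change for all algebraic groups and all extensions:

\begin{thm}
Let $k$ be a field of characteristic $p \geq 0$, and $k'/k$ a field
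extension.

\begin{enumerate}

\item[{\rm (i)}] The functor $\varpi_1 : \Pro(\cC) \to \Pro(\cF)$ is
left exact, and $\varpi_i = 0$ for all $i \geq 2$.

\item[{\rm (ii)}] If $p = 0$, then $\beta_G$ is an isomorphism for all
$G \in \Pro(\cC)$. If $p > 0$, this holds for all $G \in \cC$ that
are isogenous to a semi-abelian variety.

\item[{\rm (iii)}] Let $p > 0$, and assume that $G \in \cC$ is not
isogenous to a semi-abelian variety. Then $\beta_G$ is

\begin{enumerate}

\item[{\rm (a)}] an epimorphism if and only if $k'/k$ is separable;

\item[{\rm (b)}] a monomorphism if and only if $k'/k$ is algebraic and
$k' = k \, k'^p$;

\item[{\rm (c)}] an isomorphism if and only if $k'/k$ is separable
algebraic.

\end{enumerate}

\noindent
In each case, the condition on $k'/k$ is sufficient for all
$G \in \Pro(\cC)$.

\end{enumerate}

\end{thm}

Section \ref{sec:vanishing} is devoted to (i). We work with the
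formalism of \cite{Br20}, and rely on two results of Brion: the isogeny
category $\cC/\cF$ is insensitive to purely inseparable extensions, and
the universal cover $\tW$ of the Witt group scheme is projective. What
remains is to show that $\tW$ has no $p$-torsion. For this, we embed a
linear algebraic group in the unit group of a finite algebra, and then
adjoin $p$th roots to a basis of that algebra (Subsection
\ref{subsec:units}). This avoids the extensions of unipotent groups by
groups of multiplicative type, which are poorly understood over
imperfect fields.

Section \ref{sec:field} treats base change. To an algebraic extension
$k'/k$ we attach a pro-infinitesimal $k'$-group $\Delta$, which
controls the kernel and cokernel of $\beta_G$ for every algebraic group
$G$ (Proposition \ref{prop:defect}). The criterion (b) comes from a
relative form of the above extraction of roots (Proposition
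\ref{prop:torsion}). In Subsection \ref{subsec:closure}, we determine
$\Delta$ when $k'$ is an algebraic closure of $k$. It follows for
instance that $\varpi_1(\bG_a)$ is not unipotent if $k$ is imperfect.

Extension groups with values in $\bG_a$ over imperfect fields were
studied by Hazewinkel and Oort in \cite{HO72}; we do not use their
results. The functor $\varpi_1$ over an arbitrary field occurs in
Yamashiro's description of the abelianized Nori fundamental group of a
curve (see \cite{Ya26}), which extends work of Cais and Otabe
\cite{CO25}. For the related question of base change for fundamental
group schemes of proper schemes, see Li and Tian \cite{LT26}.

\section{Vanishing of the higher homotopy groups}
\label{sec:vanishing}

\subsection{Universal covers and the isogeny category}
\label{subsec:recall}

All group schemes are commutative, and their morphisms are written
additively. Unless otherwise indicated, $\Hom$ and $\Ext$ are taken in
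$\Pro(\cC)$ over the relevant field. Every object of $\Pro(\cC)$ is the
filtered inverse limit of its algebraic quotients. We identify the
inverse limits of linear algebraic groups with the affine group schemes
(see \cite[V.2.2.2]{DG}). An \emph{isogeny} is a morphism with
profinite kernel and cokernel. We put $\ucC := \cC/\cF$, and denote by
\[ Q : \Pro(\cC) \longrightarrow
\Pro(\cC)/\Pro(\cF) \cong \Pro(\ucC) \]
the quotient functor, which is exact.

We now list the known results that we need. They hold over any field.
References to \cite{Br17, Br19, Br20} follow the numbering of the arXiv
versions.

\medskip

\noindent
(A) (\cite[\S\S 2.1, 2.2, 3.2]{Br20}.) The functor $Q$ has a left
adjoint $C$, the cosection, which preserves projectives. The
\emph{universal cover} $\tG := CQ(G)$ of $G \in \Pro(\cC)$ satisfies
$\varpi_0(\tG) = 0 = \varpi_1(\tG)$. There is a natural exact sequence
\begin{equation}\label{eqn:cover}
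0 \longrightarrow \varpi_1(G) \longrightarrow \tG
\stackrel{\rho}{\longrightarrow} G \longrightarrow \varpi_0(G)
\longrightarrow 0,
\end{equation}
and $f \mapsto Q(f) \circ Q(\rho)^{-1}$ is an isomorphism
\begin{equation}\label{eqn:adj}
\Hom(\tG,H) \stackrel{\cong}{\longrightarrow}
\Hom_{\Pro(\ucC)}(Q(G),Q(H)).
\end{equation}
The functors $Q$, $\varpi_i$ and $G \mapsto \tG$ commute with filtered
inverse limits, and $\varpi_i$ vanishes on $\Pro(\cF)$ for $i \geq 1$.
The exactness of $C$, the left exactness of $\varpi_1$, and the
vanishing of all $\varpi_i$ with $i \geq 2$ are equivalent.

\medskip

\noindent
(B) (\cite[Lem.~3.4]{Br20}.) If $G \in \Pro(\cC)$ is divisible, then
$\tG$ is uniquely divisible, $\varpi_1(G) = \varprojlim G[n]$, and
$\varpi_i(G) = 0$ for $i \neq 1$. Here $G[n]$ is the kernel of the
multiplication by $n$.

\medskip

\noindent
(C) (\cite[Prop.~2.8 and the main theorem]{Br17}.) Every algebraic group
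is an iterated extension of finite groups, tori, abelian varieties and
copies of $\bG_a$. The category $\ucC$ has homological dimension $1$.
For $k'/k$ purely inseparable, base change is an equivalence
$\ucC_k \to \ucC_{k'}$. If $p > 0$, then every $G \in \cC$ is isogenous
to the product of a semi-abelian variety $S$ and a unipotent group. In
view of \cite[V.3.6.11]{DG}, applied over the perfect closure, we thus
have
\begin{equation}\label{eqn:type}
G \cong S \times W_{n_1} \times \cdots \times W_{n_r}
\quad \text{in } \ucC,
\end{equation}
where $W_n$ is the group of Witt vectors of length $n \geq 1$. Note that
$r \geq 1$ if and only if $G$ is not isogenous to a semi-abelian variety.
In that case $\bG_a$ is both a subobject and a quotient of $G$ in $\ucC$.

\medskip

\noindent
(D) (\cite[Prop.~3.11]{Br20}.) If $p > 0$, the universal cover $\tW$ of
$W := \varprojlim W_n$ is projective in $\Pro(\cC)$. It is affine by
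(\ref{eqn:cover}).

\medskip

\noindent
(E) (\cite[Lem.~3.13, Prop.~3.15]{Br20}.) Base change
$\Pro(\cC_k) \to \Pro(\cC_{k'})$ is exact and faithful, and commutes
with filtered inverse limits. If $k'/k$ is separable algebraic, it also
commutes with the $\varpi_i$ and with universal covers.

\subsection{Unit groups of finite algebras}
\label{subsec:units}

By a finite $k$-algebra, we mean a commutative $k$-algebra $A$ of finite
dimension. We denote its unit group scheme by $L_{A/k}$, so that
\[ L_{A/k}(R) = (A \otimes_k R)^{\times} \]
for any commutative $k$-algebra $R$. This is a smooth connected linear
algebraic group, and $(L_{A/k})_{k'} = L_{A \otimes_k k'/k'}$. An
inclusion of finite algebras $A \subset B$ identifies $L_{A/k}$ with a
subgroup of $L_{B/k}$. For any affine group scheme $X$, we have
\begin{equation}\label{eqn:grouplike}
\Hom(X,L_{A/k}) =
\{ \text{group-like elements of } A \otimes_k \cO(X) \},
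\end{equation}
where $A \otimes_k \cO(X)$ is viewed as a Hopf algebra over $A$. When
$A$ is a field, the right-hand side is the group $\Hom(X_A,\bG_m)$ of
characters of $X_A$.

The first lemma is well known (see e.g.~\cite[Lem.~4.2]{Ya26}).

\begin{lemma}\label{lem:embed}
Every linear algebraic group $G$ is isomorphic to a subgroup of
$L_{A/k}$ for some finite $k$-algebra $A$. Consequently, a subgroup of
an affine group scheme $X$ is zero if it is killed by all morphisms from
$X$ to the groups $L_{A/k}$.
\end{lemma}

\begin{proof}
Embed $G$ in some $\GL(V)$. This embedding is an element
$g = \sum_i a_i \otimes f_i$ of $\End_k(V) \otimes_k \cO(G)$, where we
take the $f_i$ linearly independent. As $G$ is commutative, we have
$\sum_{i,j} (a_i a_j - a_j a_i) \otimes f_i \otimes f_j = 0$. So the
$a_i$ generate a finite $k$-algebra $A$. The inverse of $g$ is obtained
by applying the antipode to the $f_i$, hence
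$g \in (A \otimes_k \cO(G))^{\times}$. Thus $G \subset L_{A/k}$. The
second assertion follows by applying the first one to the algebraic
quotients of $X$.
\end{proof}

Assume that $p > 0$. For a commutative $k$-algebra $B$, we write $k B^p$
for the $k$-linear span of the $p$th powers in $B$. If $B$ is an
algebraic field extension of $k$, this is the compositum of $k$ and
$B^p$.

\begin{lemma}\label{lem:roots}
Every finite $k$-algebra $A$ is a subalgebra of a finite $k$-algebra $B$
such that $A \subset k B^p$. For any such $B$, the subgroup $L_{A/k}$ of
$L_{B/k}$ is contained in the image $p L_{B/k}$ of the $p$th power map.
\end{lemma}

\begin{proof}
Choose a basis $a_1, \ldots, a_n$ of $A$ over $k$, and put
\[ B := A[t_1,\ldots,t_n]/(t_1^p - a_1, \ldots, t_n^p - a_n). \]
This is a free $A$-module of rank $p^n$, and $A \subset k B^p$.

Let $\kb$ be an algebraic closure of $k$. As $\kb$ is perfect, the $p$th
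powers in $B \otimes_k \kb$ form a $\kb$-subspace. This subspace
contains $B^p \otimes 1$, hence $A \otimes_k \kb$. A $p$th root of a
unit is a unit, so that $L_{A/k}(\kb) \subset (p L_{B/k})(\kb)$. Since
$L_{A/k}$ is smooth, the inclusion of subgroup schemes follows.
\end{proof}

\begin{proposition}\label{prop:free}
Let $P$ be an affine projective object of $\Pro(\cC)$. Then $P[p] = 0$.
\end{proposition}

\begin{proof}
Consider a morphism $f : P \to L_{A/k}$, and choose $B$ as in Lemma
\ref{lem:roots}. Then $f$ takes its values in $p L_{B/k}$, and hence
lifts along the epimorphism $p : L_{B/k} \to p L_{B/k}$. In other words,
$f = p g$ for some $g : P \to L_{B/k}$. So $f$ kills $P[p]$, and we
conclude by Lemma \ref{lem:embed}.
\end{proof}

\subsection{Left exactness of the fundamental group}
\label{subsec:exact}

\begin{lemma}\label{lem:resolution}
If $p > 0$, then for each $n \geq 1$ we have a projective resolution
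\begin{equation}\label{eqn:resolution}
0 \longrightarrow \tW \stackrel{p^n}{\longrightarrow} \tW
\longrightarrow \widetilde{W_n} \longrightarrow 0.
\end{equation}
\end{lemma}

\begin{proof}
The group $W$ is defined over $\bF_p$, and its endomorphisms $F$
(Frobenius) and $V$ (Verschiebung) satisfy $p^n = V^n F^n$. Here $F^n$
is an epimorphism with profinite kernel, and $V^n$ is a monomorphism
with cokernel $W_n$. So $W/p^n W = W_n$. As $CQ$ is additive and right
exact, we get $\tW/p^n \tW = \widetilde{W_n}$. Finally, $\tW$ is affine
and projective by (D), so that $p^n$ is a monomorphism of $\tW$ by
Proposition \ref{prop:free}.
\end{proof}

We can now prove part (i) of the main theorem. In fact, all the
conclusions of \cite[Thm.~3.5]{Br20} hold over any field:

\begin{theorem}\label{thm:exact}
Let $k$ be an arbitrary field.

\begin{enumerate}

\item[{\rm (i)}] The functor $\varpi_1$ is left exact, and
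$\varpi_i = 0$ for $i \geq 2$.

\item[{\rm (ii)}] The functors $C$ and $G \mapsto \tG$ are exact.

\item[{\rm (iii)}] Every universal cover $\tG$ has projective dimension
at most $1$.

\end{enumerate}

\end{theorem}

\begin{proof}
Let $i \geq 2$. By (A), both (i) and (ii) will follow if $\varpi_i$
vanishes on $\cC$. Using (C) and the long exact sequence of derived
functors, it is enough to treat finite groups, tori, abelian varieties
and $\bG_a$. Finite groups are covered by (A). Tori and abelian
varieties are covered by (B), as is $\bG_a$ if $p = 0$.

Let $p > 0$. The functor $\varpi_0$ kills both terms of the projective
resolution (\ref{eqn:resolution}) of
$\widetilde{\bG_a} = \widetilde{W_1}$. Hence
$\varpi_i(\widetilde{\bG_a}) = 0$. As $\varpi_0(\bG_a) = 0$, we get from
(\ref{eqn:cover}) an exact sequence
\[ \varpi_i(\widetilde{\bG_a}) \longrightarrow \varpi_i(\bG_a)
\longrightarrow \varpi_{i-1}(\varpi_1(\bG_a)). \]
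The last term is zero as well, because $\varpi_1(\bG_a)$ is profinite
and $i - 1 \geq 1$. So $\varpi_i(\bG_a) = 0$.

For (iii), we argue as in \cite{Br20}. By (C) and
\cite[Lem.~2.15]{Br19}, the category $\Pro(\ucC)$ has homological
dimension $1$. So $Q(G)$ has a projective resolution of length at most
$1$, which the exact functor $C$ takes to a projective resolution of
$\tG$.
\end{proof}

Here is a consequence which involves algebraic groups only.

\begin{corollary}\label{cor:extend}
Let $H \subset G$ be algebraic groups, and $u : H' \to H$ an isogeny in
$\cC$. Then $u$ extends to an isogeny $G' \to G$, for some algebraic
group $G'$ containing $H'$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:exact}, $u$ induces a monomorphism
$\widetilde{H'} \to \tG$. Let $X$ be its pushout by
$\rho : \widetilde{H'} \to H'$. Then $H' \to X$ is a monomorphism and
$\tG \to X$ is an isogeny. Hence $u$ and $\rho : \tG \to G$ define an
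isogeny $v : X \to G$. The subgroups $Z \subset \Ker(v)$ with $X/Z$
algebraic form a filtered family with zero intersection. As $H'$ is
artinian, one of them satisfies $Z \cap H' = 0$. We may take
$G' := X/Z$.
\end{proof}

\section{Field extensions}
\label{sec:field}

\subsection{The base change morphism}
\label{subsec:beta}

Fix a field extension $k'/k$. For $G \in \Pro(\cC_k)$ and $i = 0,1$, we
define a profinite $k'$-group by
\[ \Delta_i(G) := \varpi_i((\tG)_{k'}). \]
The isogeny $\rho_{k'} : (\tG)_{k'} \to G_{k'}$ induces an isomorphism
of universal covers. So (\ref{eqn:cover}), applied to $(\tG)_{k'}$,
reads
\begin{equation}\label{eqn:theta}
0 \longrightarrow \Delta_1(G) \longrightarrow \widetilde{G_{k'}}
\stackrel{\theta_G}{\longrightarrow} (\tG)_{k'}
\longrightarrow \Delta_0(G) \longrightarrow 0.
\end{equation}
By (\ref{eqn:adj}), $\theta_G$ is the unique morphism compatible with
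the projections to $G_{k'}$. The base change morphism $\beta_G$ is the
restriction of $\theta_G$ to the kernels of these projections. The
kernel--cokernel sequence of the composition $\rho_{k'} \circ \theta_G$
is an exact sequence
\begin{multline}\label{eqn:six}
0 \longrightarrow \Delta_1(G) \longrightarrow \varpi_1(G_{k'})
\stackrel{\beta_G}{\longrightarrow} \varpi_1(G)_{k'} \\
\longrightarrow \Delta_0(G) \longrightarrow \varpi_0(G_{k'})
\longrightarrow \varpi_0(G)_{k'} \longrightarrow 0.
\end{multline}

The functors $\Delta_i$ factor through $Q$ and commute with filtered
inverse limits. By Theorem \ref{thm:exact}, used over $k$ and over $k'$,
any exact sequence $0 \to G_1 \to G \to G_2 \to 0$ in $\Pro(\ucC_k)$
gives an exact sequence
\begin{multline}\label{eqn:delta}
0 \longrightarrow \Delta_1(G_1) \longrightarrow \Delta_1(G)
\longrightarrow \Delta_1(G_2) \\
\longrightarrow \Delta_0(G_1) \longrightarrow \Delta_0(G)
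\longrightarrow \Delta_0(G_2) \longrightarrow 0.
\end{multline}

\begin{lemma}\label{lem:devissage}
Let $i \in \{ 0,1 \}$.

\begin{enumerate}

\item[{\rm (i)}] If $G$ is divisible, then $\Delta_i(G) = 0$.

\item[{\rm (ii)}] If $\Delta_i(\bG_a) = 0$, then $\Delta_i$ vanishes on
$\Pro(\cC_k)$.

\item[{\rm (iii)}] If $p > 0$ and $G \in \cC_k$ is not isogenous to a
semi-abelian variety, then $\Delta_1(\bG_a)$ is a subgroup of
$\Delta_1(G)$, and $\Delta_0(\bG_a)$ is a quotient of $\Delta_0(G)$.

\end{enumerate}

\end{lemma}

\begin{proof}
(i) By (B), $\tG$ is uniquely divisible, and hence so is $(\tG)_{k'}$.
Now apply (B) to the latter group.

(ii) The functor $\Delta_i$ vanishes on finite groups, and on tori and
abelian varieties by (i). It thus vanishes on $\cC_k$ by (C) and
(\ref{eqn:delta}), and on $\Pro(\cC_k)$ by passing to the limit.

(iii) This follows from (\ref{eqn:delta}), since $\bG_a$ is a subobject
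and a quotient of $G$ in $\ucC_k$.
\end{proof}

Part (ii) of the main theorem follows from assertions (i) and (ii) of
this lemma together with (\ref{eqn:six}): semi-abelian varieties are
divisible, and so is $\bG_a$ if $p = 0$. \emph{From now on, we assume
that $p > 0$.}

\subsection{Separable and inseparable extensions}
\label{subsec:separable}

\begin{lemma}\label{lem:separable}
If $k'/k$ is separable, then $\Delta_0 = 0$.
\end{lemma}

\begin{proof}
By passing to the algebraic quotients of $\tG$, it suffices to prove the
following: if $H \in \cC_k$ satisfies $\varpi_0(H) = 0$, then every
morphism $f$ from $H_{k'}$ to a finite $k'$-group is zero.

Such an $f$ is obtained by base change from a morphism of $R$-group
schemes $f_R : H_R \to \cN$, where $R \subset k'$ is a finitely
generated $k$-subalgebra and $\cN$ is finite and flat over $R$. As
$k'/k$ is separable, we may assume $R$ smooth over $k$ after inverting
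a nonzero element. Then the closed points of $\Spec(R)$ whose residue
field is separable over $k$ are dense. By (E), the fiber of $f_R$ at any
such point is zero. So for any $a$ in the augmentation ideal of
$\cO(\cN)$, the element $f_R^*(a) \in \cO(H) \otimes_k R$ vanishes at
all these points. As $R$ is reduced, $f_R^*(a) = 0$. Thus $f = 0$.
\end{proof}

The next lemma builds on the phenomenon observed in
\cite[Ex.~3.19 (i)]{Br20}. We denote by $\alpha_p$ the Frobenius kernel
of $\bG_a$.

\begin{lemma}\label{lem:inseparable}
Assume that $k'/k$ is not separable. Then $k$ has infinite cardinality
$\kappa$, and the $k'$-vector space $\Hom(\Delta_0(\bG_a),\alpha_p)$ has
dimension at least $\kappa$. In particular, $\Delta_0(\bG_a)$ is not
finite.
\end{lemma}

\begin{proof}
The field $k$ is imperfect, hence infinite. So a basis $(e_j)_{j \in J}$
of $k$ over $\bF_p$ has cardinality $\kappa$. Put
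$X := \widetilde{\bG_a}$, and view $D := \Hom(X,\bG_a)$ as the space of
primitive elements of $\cO(X)$. The epimorphism $\rho$ is an element
$x \in D$ which generates a polynomial ring $k[x]$. By (\ref{eqn:adj}),
the isogenies $y \mapsto y^p$ and $y \mapsto y^p - y$ of $\bG_a$ induce
bijections of $D$.

Define $x_j \in D$ by $x_j^p - x_j = e_j x$. We claim that the $x_j$ are
linearly independent over $k$, even modulo $k[x]$. Otherwise, take a
nontrivial combination $y = \sum_j \lambda_j x_j \in k[x]$ with as few
terms as possible, and with one coefficient equal to $1$. We have
\[ y^p - y = \sum_j (\lambda_j^p - \lambda_j) \, x_j
+ \Big( \sum_j \lambda_j^p e_j \Big) x. \]
By minimality, all the $\lambda_j$ lie in $\bF_p$. Then $y^p - y$ has
degree $1$ in $x$, which is impossible for $y \in k[x]$. This proves the
claim.

By MacLane's criterion, there exist $a_1, \ldots, a_n \in k$, linearly
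independent over $k^p$, and $c_1, \ldots, c_n \in k'$, not all zero,
such that $\sum_i a_i c_i^p = 0$. Define $y_{ij} \in D$ by
$y_{ij}^p = a_i x_j$. A relation $\sum_{i,j} \lambda_{ij} y_{ij} = 0$
over $k$ yields $\sum_j (\sum_i \lambda_{ij}^p a_i) x_j = 0$, so that
all $\lambda_{ij}$ vanish. Therefore, the primitive elements
\[ z_j := \sum_i c_i \otimes y_{ij} \in k' \otimes_k \cO(X)
\quad (j \in J) \]
are linearly independent over $k'$. Moreover,
$z_j^p = (\sum_i a_i c_i^p) \otimes x_j = 0$. So each $z_j$ is a
morphism $X_{k'} \to \alpha_p$, and hence factors through
$\varpi_0(X_{k'}) = \Delta_0(\bG_a)$.
\end{proof}

\subsection{Transcendental extensions}
\label{subsec:transcendental}

We adapt the classical Artin--Schreier example, which shows that the
\'etale fundamental group of the affine line grows with the ground
field. For an additive polynomial with coefficients in a perfect field,
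put
\begin{equation}\label{eqn:sigma}
\sigma \Big( \sum_i c_i \, u^{p^i} \Big) := \sum_i c_i^{1/p^i}.
\end{equation}
The map $\sigma$ is additive, and $\sigma(h^p - h) = 0$ for every
additive polynomial $h$.

\begin{lemma}\label{lem:transcendental}
If $k'/k$ is not algebraic, then $\Delta_1(\bG_a) \neq 0$.
\end{lemma}

\begin{proof}
Let $t \in k'$ be transcendental over $k$. Denote by $X$ and $X'$ the
universal covers of $\bG_a$ over $k$ and over $k'$, and by $x$ both
projections to $\bG_a$. By (\ref{eqn:adj}), there is a morphism
$y : X' \to \bG_a$ such that $y^p - y = t x$.

Assume that $\theta_{\bG_a} : X' \to X_{k'}$ is a monomorphism. Then
$X'$ is the inverse limit of its images $H' \subset H_{k'}$, where $H$
runs over the algebraic quotients of $X$ through which $x$ factors. So
we may choose $H$ such that $y$ factors through $H'$. Note that
$x : H \to \bG_a$ is an isogeny, and that $H_{k'}/H'$ is finite by
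(\ref{eqn:theta}).

Let $\Omega$ be an algebraic closure of $k'$, and $\kb$ the algebraic
closure of $k$ in $\Omega$. The group $(H_{\kb})^0_{\red}$ is isomorphic
to $\bG_a$. In a coordinate $u$, the restriction of $x$ to this group is
a nonzero additive polynomial $\sum_i a_i u^{p^i}$, where $a_i \in \kb$.
After base change to $\Omega$, this smooth connected group is contained
in $H'_{\Omega}$. So $y$ restricts to an additive polynomial
$h \in \Omega[u]$ such that $h^p - h = \sum_i t a_i u^{p^i}$. Applying
$\sigma$ gives $\sum_i (t a_i)^{1/p^i} = 0$. Hence $t$ is algebraic over
$\kb$, a contradiction.
\end{proof}

\subsection{Algebraic extensions}
\label{subsec:algebraic}

In this subsection, $k'/k$ is algebraic, and $\kb$ is an algebraic
closure of $k'$. We put
\[ P := \tW, \quad P' := \widetilde{W_{k'}}, \quad
\theta := \theta_W : P' \longrightarrow P_{k'}, \quad
\Delta := \Delta_0(W) = \Coker(\theta). \]
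By (D), $P$ and $P'$ are projective over $k$ and $k'$, respectively.

Let $k_0$ be the separable closure of $k$ in $k'$. In view of (E),
replacing $k$ with $k_0$ changes neither $\theta$ nor $\Delta$. It does
not change the field $k \, k'^p$ either, since $k_0 = k \, k_0^p$. So in
studying $\theta$ and $\Delta$, we may assume $k'/k$ purely inseparable.
We set up two tools under that assumption.

First, for any $H \in \cC_k$, the map
\begin{equation}\label{eqn:descent}
\Hom(P,H) \longrightarrow \Hom(P',H_{k'}), \quad
f \longmapsto f_{k'} \circ \theta
\end{equation}
is bijective. Indeed, (\ref{eqn:adj}) identifies it with the base change
map
\[ \varinjlim_n \Hom_{\ucC_k}(W_n,H) \longrightarrow
\varinjlim_n \Hom_{\ucC_{k'}}((W_n)_{k'},H_{k'}), \]
which is bijective by (C).

Second, let $K/k$ be a finite subextension of $k'/k$, and $A$ a finite
$K$-algebra. Put $A' := A \otimes_K k'$. The kernel of the surjection
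$A \otimes_k k' \to A'$ is generated by the nilpotent elements
\[ \delta(c) := c \otimes 1 - 1 \otimes c \quad (c \in K). \]
So we obtain an exact sequence of algebraic $k'$-groups
\begin{equation}\label{eqn:N}
0 \longrightarrow N_{A/K} \longrightarrow (L_{A/k})_{k'}
\stackrel{m_{A/K}}{\longrightarrow} L_{A'/k'} \longrightarrow 0.
\end{equation}
The group $N_{A/K}$ is smooth, connected and unipotent. We have
$N_{A/K}(\kb) = 1 + I_{A/K}$, where $I_{A/K}$ denotes the ideal of
$A \otimes_k \kb$ generated by $\delta(K)$. Every finite $k'$-algebra
$A'$ arises from such a pair $(K,A)$, since its structure constants in
a basis generate a finite extension of $k$. By enlarging $K$, we may
arrange that $A$ contains a prescribed finite subset of $A'$.

\begin{proposition}\label{prop:defect}
Let $k'/k$ be an algebraic extension.

\begin{enumerate}

\item[{\rm (i)}] The morphism $\theta$ is a monomorphism, and $\Delta$
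is pro-infinitesimal.

\item[{\rm (ii)}] If $G \in \cC_k$ is as in {\rm (\ref{eqn:type})}, then
\[ \Delta_1(G) \cong \prod_{j=1}^r \Delta[p^{n_j}], \qquad
\Delta_0(G) \cong \prod_{j=1}^r \Delta/p^{n_j} \Delta. \]
The first group is the kernel of $\beta_G$. If $G$ is smooth, the second
one is the cokernel of $\beta_G$.

\end{enumerate}

\end{proposition}

\begin{proof}
(i) We may assume $k'/k$ purely inseparable. Consider a morphism
$\varphi : P' \to L_{A'/k'}$, and write $A' = A \otimes_K k'$ as above.
As $P'$ is projective, $\varphi$ lifts along $m_{A/K}$ to a morphism
$P' \to (L_{A/k})_{k'}$. By (\ref{eqn:descent}), this lift factors
through $\theta$. So $\varphi$ kills $\Ker(\theta)$, and Lemma
\ref{lem:embed} yields $\Ker(\theta) = 0$.

As $\varpi_0(P) = 0$, the algebraic quotients of $P$ are connected,
hence geometrically connected. Thus every finite quotient of $P_{k'}$ is
infinitesimal.

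(ii) We have $\Delta_1(W) = 0$ by (i). Applying (\ref{eqn:delta}) to the
image of (\ref{eqn:resolution}) under $Q$, we get
$\Delta_1(W_n) \cong \Delta[p^n]$ and
$\Delta_0(W_n) \cong \Delta/p^n \Delta$. Also, $\Delta_i(S) = 0$ by
Lemma \ref{lem:devissage}. This gives both formulas. The remaining
assertions follow from (\ref{eqn:six}), since for $G$ smooth the group
$\varpi_0(G) = G/G^0$ commutes with field extensions.
\end{proof}

\begin{proposition}\label{prop:torsion}
Let $k'/k$ be an algebraic extension. Then $\Delta[p] = 0$ if and only
if $k' = k \, k'^p$.
\end{proposition}

\begin{proof}
We may assume $k'/k$ purely inseparable.

\emph{Assume that $k' = k \, k'^p$.} By Lemma \ref{lem:embed}, we have
to show that each morphism $\chi : \Delta \to L_{A'/k'}$ kills
$\Delta[p]$. View $\chi$ as a morphism on $P_{k'}$ such that
$\chi \circ \theta = 0$. By (\ref{eqn:grouplike}), it is a group-like
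element of $A' \otimes_k \cO(P)$. Choose $(K,A)$ so that
$A' = A \otimes_K k'$ and this element lies in $A \otimes_k \cO(P)$. It
then defines a morphism $f : P \to L_{A/k}$ with
\[ \chi = m_{A/K} \circ f_{k'}. \]
In particular, $f_{k'} \circ \theta$ takes its values in $N_{A/K}$.

By our assumption, there is a finite extension $M$ of $K$ in $k'$ such
that $K \subset k M^p$. Lemma \ref{lem:roots}, applied to the finite
$k$-algebra $A \otimes_K M$, yields a finite $M$-algebra
$B \supset A \otimes_K M$ such that $A \subset k B^p$. Put
$B' := B \otimes_M k'$. Then $A' \subset B'$, and $m_{B/M}$ extends
$m_{A/K}$. We claim that
\begin{equation}\label{eqn:claim}
N_{A/K} \subset p N_{B/M} \quad \text{in } (L_{B/k})_{k'}.
\end{equation}
Indeed, the $p$th powers of the elements of $I_{B/M}$ form a
$\kb$-subspace of $B \otimes_k \kb$, which contains
$(b^p \otimes 1) \, \delta(c^p)$ for all $b \in B$ and $c \in M$. Since
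$\delta$ is $k$-linear, this subspace contains
$(a \otimes 1) \, \delta(c)$ for all $a \in k B^p$ and $c \in k M^p$.
Hence it contains $I_{A/K}$. As $(1 + z)^p = 1 + z^p$, we obtain
(\ref{eqn:claim}) on $\kb$-points, which suffices since $N_{A/K}$ is
smooth.

By (\ref{eqn:claim}) and the projectivity of $P'$, we have
$f_{k'} \circ \theta = p g'$ for some $g' : P' \to N_{B/M}$. The
bijection (\ref{eqn:descent}) for $H = L_{B/k}$ shows that
$g' = g_{k'} \circ \theta$ for some $g : P \to L_{B/k}$, and that
$f = p g$. The morphism
\[ \psi := m_{B/M} \circ g_{k'} : P_{k'} \longrightarrow L_{B'/k'} \]
satisfies $\psi \circ \theta = 0$, so it factors through $\Delta$.
Moreover, $p \psi = \chi$. Thus $\chi$ kills $\Delta[p]$.

\smallskip

\emph{Assume that $k' \neq k \, k'^p$.} Put $E := k \, k'^p$, choose
$c \in k' \setminus E$, and let $K := k(c)$. The homomorphism of
$k'$-algebras $K \otimes_k k' \to E(c) \otimes_E k'$ induces a morphism
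\[ q : (L_{K/k})_{k'} \longrightarrow (L_{E(c)/E})_{k'}. \]
As $c \notin E$, the $k'$-point $1 + \delta(c)$ of $N := N_{K/K}$ is not
killed by $q$. The group $N$ is smooth, connected and unipotent. So it
is a quotient of $\widetilde{N}$, and hence of a finite product of
copies of $P'$ by (\ref{eqn:type}) and (\ref{eqn:resolution}). Thus some
morphism $P' \to N$ has a nonzero composition with $q$. By
(\ref{eqn:descent}), we obtain $f : P \to L_{K/k}$ such that
\begin{equation}\label{eqn:f}
m_{K/K} \circ f_{k'} \circ \theta = 0, \qquad
q \circ f_{k'} \circ \theta \neq 0.
\end{equation}

Let $\chi \in K \otimes_k \cO(P) \subset \kb \otimes_k \cO(P)$ be the
group-like element associated with $f$; this is a character of
$P_{\kb}$. Consider the ring homomorphisms
\[ \kb \otimes_k \cO(P) \stackrel{u}{\longrightarrow}
\kb \otimes_E \cO(P') \stackrel{v}{\longrightarrow}
\kb \otimes_{k'} \cO(P'), \]
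where $u$ is induced by $\theta$, and $v$ is the natural surjection. A
character of $P_{\kb}$ factors through $\Delta_{\kb}$ if and only if
$v \circ u$ sends it to $1$. Since $E(c) \otimes_E \cO(P')$ is a subring
of $\kb \otimes_E \cO(P')$, the conditions (\ref{eqn:f}) mean that
\[ v(u(\chi)) = 1, \qquad u(\chi) \neq 1. \]
So $\chi$ is a character of $\Delta_{\kb}$. On the other hand, the ideal
$\Ker(v)$ is generated by the elements $a \otimes 1 - 1 \otimes a$,
where $a \in k'$, and their $p$th powers vanish as $a^p \in E$. Hence
$u(\psi)^p = 1$ for every character $\psi$ of $\Delta_{\kb}$. It follows
that $\chi$ is not divisible by $p$ in the character group of
$\Delta_{\kb}$.

Now $\Delta_{\kb}$ is the product of a diagonalizable group $T$ and a
unipotent group (see \cite[IV.3.1.1]{DG}), and has the same characters
as $T$. The character group of $T[p]$ is that of $T$ modulo $p$, which
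is nonzero by the above. We conclude that $\Delta[p] \neq 0$.
\end{proof}

\begin{proof}[Proof of part {\rm (iii)} of the main theorem]
If $k'/k$ is separable, then $\Delta_0 = 0$ by Lemma
\ref{lem:separable}. If $k'/k$ is algebraic and $k' = k \, k'^p$, then
$\Delta_1(\bG_a) \cong \Delta[p] = 0$ by Propositions \ref{prop:defect}
and \ref{prop:torsion}, so that $\Delta_1 = 0$ by Lemma
\ref{lem:devissage} (ii). In view of (\ref{eqn:six}), the conditions in
(a) and (b) are therefore sufficient for all $G \in \Pro(\cC)$.

Now assume that $G \in \cC$ is not isogenous to a semi-abelian variety.
If $k'/k$ is not separable, then $\Delta_0(G)$ is not finite, by Lemmas
\ref{lem:devissage} (iii) and \ref{lem:inseparable}. As
$\varpi_0(G_{k'})$ is finite, (\ref{eqn:six}) shows that
$\Coker(\beta_G) \neq 0$. This proves (a). If $\beta_G$ is a
monomorphism, then $\Delta_1(\bG_a) = 0$ by (\ref{eqn:six}) and Lemma
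\ref{lem:devissage} (iii). So $k'/k$ is algebraic by Lemma
\ref{lem:transcendental}, and $k' = k \, k'^p$ by Propositions
\ref{prop:defect} and \ref{prop:torsion}. This proves (b). Finally, (c)
follows from (a) and (b), since every separable algebraic extension
satisfies $k' = k \, k'^p$.
\end{proof}

\begin{examples}\label{ex:fields}
Let $k = \bF_p(s,t)$ and $G = \bG_a$. If $k'$ is a field of rational
functions in one variable over $k$, then $\beta_G$ is an epimorphism and
not a monomorphism. If $k' = k(t^{1/p^{\infty}})$, it is a monomorphism
and not an epimorphism. If $k'$ is any finite inseparable extension of
$k$, it is neither.
\end{examples}

The pro-\'etale fundamental group $\pi_1(G)$ is the largest pro-\'etale
quotient of $\varpi_1(G)$ (see \cite[Rem.~3.6]{Br20}). For this functor,
the main theorem of \cite{Br20} holds without change:

\begin{corollary}\label{cor:etale}
Over any field, $\pi_1$ is left exact and commutes with base change
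under all algebraic extensions.
\end{corollary}

\begin{proof}
On $\Pro(\cF)$, the largest pro-\'etale quotient is an exact functor
which commutes with field extensions and kills the pro-infinitesimal
groups. So the first assertion follows from Theorem \ref{thm:exact}.
For the second one, we may assume $G$ algebraic. The kernel and cokernel
of $\beta_G$ are then zero in characteristic $0$, and pro-infinitesimal
in characteristic $p$ by (\ref{eqn:six}) and Proposition
\ref{prop:defect}.
\end{proof}

\begin{remark}\label{rem:etale}
This corrects \cite[Ex.~3.19 (iii)]{Br20}, according to which
$\pi_1(\bG_a)$ does not commute with purely inseparable extensions. It
is shown there that $\Ext^1(\bG_a,\bZ/p\bZ)$ is the group of additive
polynomials over $k$ modulo those of the form $h^p - h$, and that the
natural map from $k$ to this group is not onto if $k$ is imperfect. But
the map $\sigma$ of (\ref{eqn:sigma}) identifies this group with the
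perfect closure of $k$, which is unchanged by purely inseparable
extensions. Indeed, $\sigma$ is clearly onto the perfect closure. If it
kills $\sum_{i \leq n} c_i u^{p^i}$, where $n \geq 1$, then
$c_n \in k^p$. So we may lower the degree by subtracting $h^p - h$ for
$h = c_n^{1/p} u^{p^{n-1}}$, and injectivity follows by induction.
\end{remark}

\subsection{Passage to the algebraic closure}
\label{subsec:closure}

We finally take $k' = \kb$. Over this field, let
$\bZ_p(1) := \varprojlim \mu_{p^n}$, and let $P_{\alpha}$ be the
projective cover of $\alpha_p$ in the category of pro-infinitesimal
unipotent groups. As $\alpha_p$ is the only simple object of that
category, its projective objects are the products $P_{\alpha}^J$ (see
\cite[V.2.4.6]{DG}). The cardinality of $J$ is the dimension of the
$\kb$-vector space $\Hom(P_{\alpha}^J,\alpha_p)$.

\begin{theorem}\label{thm:closure}
Let $k$ be an imperfect field of cardinality $\kappa$, and $k' = \kb$.
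Then
\[ \Delta \cong (\bZ_p(1) \times P_{\alpha})^{\kappa}. \]
Consequently, for any smooth algebraic $k$-group $G$ as in
{\rm (\ref{eqn:type})}, there is an exact sequence
\[ 0 \longrightarrow \varpi_1(G_{\kb})
\stackrel{\beta_G}{\longrightarrow} \varpi_1(G)_{\kb} \longrightarrow
\prod_{j=1}^r
\big( \mu_{p^{n_j}} \times P_{\alpha}/p^{n_j} P_{\alpha} \big)^{\kappa}
\longrightarrow 0. \]
\end{theorem}

\begin{proof}
By Propositions \ref{prop:defect} and \ref{prop:torsion}, $\Delta$ is
pro-infinitesimal and $\Delta[p] = 0$. Write $\Delta = T \times U$,
where $T$ is diagonalizable and $U$ is unipotent. The character group of
$T$ is $p$-primary torsion and divisible, hence a direct sum of copies
of $\bQ_p/\bZ_p$. So $T \cong \bZ_p(1)^I$, where the cardinality of $I$
is the dimension of $\Hom(\Delta,\mu_p)$ over $\bF_p$.

Next, we show that $U$ is projective. Let $H$ be a linear algebraic
$k$-group. Then $\Hom(H,\bG_a)$ is the space of primitive elements of
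$\cO(H)$. Since $\bG_a$-torsors over $H$ are trivial, $\Ext^1(H,\bG_a)$
is the space of symmetric $2$-cocycles in $\cO(H) \otimes_k \cO(H)$
modulo coboundaries. Both spaces commute with field extensions. Taking
the direct limit over the algebraic quotients $H$ of $P$ (see
\cite[V.2.3.9]{DG}), we get
\begin{align*}
\Hom(P_{\kb},\bG_a) &= \kb \otimes_k \Hom(P,\bG_a), \\
\Ext^1(P_{\kb},\bG_a) &= \kb \otimes_k \Ext^1(P,\bG_a) = 0.
\end{align*}
The $p$th power map is surjective on $\kb$ and on $\Hom(P,\bG_a)$, hence
on $\Hom(P_{\kb},\bG_a)$. So the exact sequence
$0 \to \alpha_p \to \bG_a \to \bG_a \to 0$ yields
$\Ext^1(P_{\kb},\alpha_p) = 0$. As $\Hom(P',\alpha_p) = 0$, the exact
sequence $0 \to P' \to P_{\kb} \to \Delta \to 0$ yields in turn
$\Ext^1(\Delta,\alpha_p) = 0$. By induction on the length,
$\Ext^1(U,N) = 0$ for every infinitesimal unipotent group $N$. Hence $U$
is projective among the pro-infinitesimal unipotent groups (see
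\cite[V.2.3.5]{DG}). So $U \cong P_{\alpha}^J$, where the cardinality of
$J$ is the dimension of $\Hom(\Delta,\alpha_p)$ over $\kb$.

It remains to count. Up to isomorphism, there are at most $\kappa$
linear algebraic $k$-groups $H$. For each of them, the sets $\cO(H)$ and
$\Hom(P,H) \cong \varinjlim \Hom_{\ucC}(W_n,H)$ have cardinality at most
$\kappa$. The same bound thus holds for $\cO(P)$ and for $\cO(P_{\kb})$.
The latter contains $\Hom(\Delta,\mu_p)$ and $\Hom(\Delta,\alpha_p)$,
so that $|I| \leq \kappa$ and $|J| \leq \kappa$.

Since $\Delta_0(\bG_a) \cong \Delta/p\Delta$, Lemma
\ref{lem:inseparable} gives $|J| \geq \kappa$. To bound $|I|$ from
below, choose a purely inseparable extension $K/k$ of degree $p$. Over
$\kb$, the group $L_{K/k}$ is the product of $\bG_m$ and a unipotent
group of dimension $p-1$. So $\bG_a$ is a subobject of $L_{K/k}$ in
$\ucC_k$, by (C). Composing with the scalar multiplications of $\bG_a$
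and using (\ref{eqn:adj}), we obtain $\kappa$ distinct morphisms
$\widetilde{\bG_a} \to L_{K/k}$. By (\ref{eqn:grouplike}), these are
distinct characters of $(\widetilde{\bG_a})_K$, and hence of
$(\widetilde{\bG_a})_{\kb}$. They take their values in $\mu_p$, as $p$
kills $\widetilde{\bG_a}$, and so they factor through
$\Delta_0(\bG_a)$. Thus $\Hom(\Delta,\mu_p)$ has at least $\kappa$
elements, and $|I| \geq \kappa$ since $\kappa$ is infinite.

This proves the first assertion. The second one follows by Proposition
\ref{prop:defect} (ii), as products are exact in $\Pro(\cC_{\kb})$.
\end{proof}

\end{document}
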